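\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\height}{h}
\DeclareMathOperator{\ord}{ord}
\newcommand{\hfin}{\height_{\mathrm{fin}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\uu}{{\underline{u}}}
\newcommand{\ut}{{\underline{t}}}
\newcommand{\uT}{{\underline{T}}}
\newcommand{\uZ}{{\underline{Z}}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\title{Multiplicative dependence in polynomial orbits, uniformly in the degree}
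\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f\ne X^d$ be a monic polynomial of degree $d\ge2$ with algebraic coefficients, and let $k\ge 1$. When the coefficients are totally real, we show that in the orbit of a totally real number any $k$ terms of index and height at least $N$ are multiplicatively independent. Here $N$ is effective and depends only on $f$ and $k$. We also show that the algebraic numbers of bounded house which have $k$ multiplicatively dependent terms anywhere in their orbit are of bounded height. In both results the degree of the starting point is unrestricted. Over a fixed number field the same method treats dependence of any number of terms modulo a finitely generated group, without using the $abc$-conjecture.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Let $f$ be a polynomial of degree $d\ge2$ with algebraic coefficients, and write $f^n$ for its $n$th iterate. We always assume that \textit{$f$ is not a monomial} $\kappa X^d$, since otherwise the orbit of $a$ lies in the group generated by $\kappa$ and $a$. Our problem is this: given $k$, for which algebraic numbers $a$ and which positions $0\le n_1<\dots<n_k$ can the terms
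\begin{equation}
\label{eterms}
f^{n_1}(a),\ \ldots,\ f^{n_k}(a)
\end{equation}
be non-zero and multiplicatively dependent? Three things are unbounded here: the exponents in the relation, the positions, and the degree of $a$.

The iterates of $f$ are multiplicatively independent modulo constants. Hence, for fixed positions, the theorem of Bombieri, Masser and Zannier \cite[Theorem~1]{BMZ} applies.

\begin{theorem}[Bombieri, Masser, Zannier]
\label{thbmz}
For fixed $n_1,\ldots,n_k$, the numbers $a\in\bar\Q$ for which \eqref{eterms} are non-zero and multiplicatively dependent form a set of bounded height.
\end{theorem}

Arbitrary positions have been studied for $a$ in a fixed number field. For $k=2$, under mild conditions on $f$, finiteness was proved by Ostafe, Sha, Shparlinski and Zannier \cite[Theorem~4.11]{OSSZ}. It was extended to dependence modulo a finitely generated group by B\'erczes, Ostafe, Shparlinski and Silverman \cite[Theorem~1.7]{BOSS}. For $k\ge3$ the available tool is primitive prime divisors, see \cite[Section~1.4]{BOSS} and Young~\cite{Yo}. These exist in special cases~\cite{IS}, and in general under the $abc$-conjecture~\cite{GNT}. In December 2026 two proofs of Vojta's conjecture for points of bounded degree, which contains $abc$, were announced; see \cite{OAI} and the account in \cite[Section~1]{Le}.

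Much less is known when the degree of $a$ is unbounded. Consecutive terms over the cyclotomic closure of a number field are treated in~\cite{OSSZ}, but for arbitrary positions we know of no result, even for $k=2$. Vojta's inequality for bounded degree does not apply: its constants depend on the degree, and its discriminant term may be much larger than the heights of the numbers~\eqref{eterms}.

\subsection{Results}

We denote by $\height(\cdot)$ the absolute logarithmic height. The first theorem concerns the field of all totally real numbers.

\begin{theorem}
\label{threal}
Let $f$ be monic with totally real coefficients, and let $k\ge1$. There is an effectively computable $N=N(f,k)$ with the following property. If $a$ is a totally real algebraic number, $N\le n_1<\dots<n_k$ and $\height(f^{n_1}(a))\ge N$, then the numbers \eqref{eterms} are multiplicatively independent.
\end{theorem}

A theorem of Pottmeyer~\cite{Po} often removes the condition on the height, for instance for $f=X^2+c$ with rational $c>-2$, $c\ne0$.

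\begin{corollary}
\label{coreal}
Assume in addition that the Julia set of $f$ is not contained in~$\R$. Then there is $N'=N'(f,k)$ such that, for every totally real $a$ which is not preperiodic, any $k$ of the numbers $f^n(a)$ with $n\ge N'$ are multiplicatively independent.
\end{corollary}

Some condition on the height or on the Julia set is necessary.

\begin{example}
Let $f=X^2-4$. The preimage of $[-4,4]$ lies in $[-4,4]$, so all solutions of $f^n(a)=1$ are totally real. None of them is preperiodic, because the orbit $1,-3,5,21,\ldots$ is infinite.
\end{example}

The second theorem allows all algebraic numbers and all positions. Let $\hfin(a)$ be the contribution of the finite places to $\height(a)$; it measures the denominator of~$a$.

\begin{theorem}
\label{thden}
Let $f$ be monic, $k\ge1$ and $0<\theta\le1$. There is an effectively computable $C=C(f,k,\theta)$ with the following property. If $a\in\bar\Q$ and the numbers \eqref{eterms} are non-zero and multiplicatively dependent for some $0\le n_1<\dots<n_k$, then
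$$
\hfin(a)\le\theta\height(a)+C.
$$
\end{theorem}

Recall that the \textit{house} of $a$ is the largest modulus of a conjugate of $a$. If it is at most $A$, where $A\ge 1$, then $\height(a)\le\hfin(a)+\log A$. Taking $\theta=1/2$, we see that for such numbers Theorem~\ref{thbmz} is uniform in the positions.

\begin{corollary}
\label{cohouse}
Let $f$ be monic, $k\ge1$ and $A\ge1$. The algebraic numbers of house at most $A$ whose orbit has $k$ non-zero multiplicatively dependent terms are of height at most $2\log A+2C(f,k,1/2)$.
\end{corollary}

Over a fixed number field we can allow any leading coefficient and work modulo a group, at the price of effectivity.

\begin{theorem}
\label{thfield}
Let $K$ be a number field, $S$ a finite set of places containing the infinite ones, $f\in K[X]$ and $k\ge1$. There is $N=N(K,S,f,k)$ such that, for every $a\in\OO_S$ which is not preperiodic, any $k$ of the numbers $f^n(a)$ with $n\ge N$ are multiplicatively independent modulo $\OO_S^\times$.
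\end{theorem}

\begin{corollary}
\label{cofield}
Let $f\in K[X]$, let $a\in K$ be not preperiodic, and let $\Gamma$ be a finitely generated subgroup of $K^\times$. For every $k$ there are only finitely many $n_1<\dots<n_k$ such that the numbers \eqref{eterms} are non-zero and multiplicatively dependent modulo $\Gamma$, while any $k-1$ of them are independent modulo $\Gamma$.
\end{corollary}

These last two statements concern bounded degree, and are within reach of the announced proofs of $abc$. We include them because their proof is short and independent of those announcements. The main new results are Theorems~\ref{threal} and~\ref{thden}.

\subsection{A conjecture}

We expect Theorem~\ref{thbmz} to be uniform in the positions with no further hypothesis.

\begin{conjecture}
\label{cobh}
For every $k$, the algebraic numbers whose orbit has $k$ non-zero multiplicatively dependent terms form a set of bounded height.
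\end{conjecture}

We do not prove this. For monic $f$, Theorem~\ref{thden} shows that the height of a sequence of counterexamples must come from the infinite places, and Theorem~\ref{threal} disposes of totally real numbers outside the first $N$ positions. The obstacle at the non-real places is explained in Remark~\ref{recomplex}. A bounded height problem of the same kind, for collisions of two orbits in a family, was solved under a non-archimedean hypothesis in~\cite{DGKNTY}.

\subsection*{Plan of the paper}

A relation with coprime exponents gives a perfect power; this reduction is used, for example, in~\cite{Yo} and \cite[Section~7.1]{BL}. We use $q$th powers with $q\mid d^r$, and go $r$ steps back along the orbit, as Silverman does in~\cite{Si}. Since $f^r(x)$ is close to a constant times $x^{d^r}$ when $x$ is large, the relation takes the form
$$
F_1(t_1)\cdots F_s(t_s)=\gamma y^q,\qquad F_\ell(0)=1,
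$$
where the numbers $t_\ell$ are small and their heights have very different sizes.

Sections~\ref{snot} and~\ref{sheights} contain notation and standard lemmas. In Section~\ref{srad} we study such equations by a version of Runge's method in several variables. The auxiliary function is of the kind used by Bombieri~\cite{Bo83} in one variable. Non-vanishing comes from applying Roth's lemma to a norm, as in~\cite{Bo90}. Section~\ref{siter} carries out the reduction described above. Theorems~\ref{threal} and~\ref{thden} are proved in Section~\ref{suniform}. Theorem~\ref{thfield} is proved in Section~\ref{sfield}, where we compare two distant solutions, as in the Thue--Siegel method.

\section{Notation and conventions}
\label{snot}

For a number field $K$, let $M_K$ be its set of places. The absolute value $|\cdot|_v$ extends a standard absolute value of $\Q$, and we put $\omega_v:=[K_v:\Q_v]/[K:\Q]$. Thus $\sum_v\omega_v\log|x|_v=0$ for $x\in K^\times$, and
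$$
\height(x)=\sum_{v\in M_K}\omega_v\log^+|x|_v .
$$
The sum over the finite places only is $\hfin(x)$, which does not depend on $K$. The sum over the finite and the real places does depend on $K$, and is denoted by $\height^\flat_K(x)$. As usual, $\OO_S$ is the ring of $S$-integers.

If $P$ is a non-zero polynomial, or a finite family of polynomials not all zero, then $|P|_v$ is the largest absolute value of a coefficient, and $\height(P):=\sum_v\omega_v\log|P|_v$.

A \textit{system of constants} is a family $(b_v)_{v\in M_K}$ of real numbers $b_v\ge1$, almost all equal to $1$. For a place $w\mid v$ of a finite extension $L$ of $K$ we put $b_w:=b_v$. The sum $\sum_{w\in M_L}\omega_w\log b_w$ is then independent of $L$. This is what makes our estimates uniform in the degree.

For a multi-index $\alpha\in\Z_{\ge0}^m$ we write $|\alpha|:=\alpha_1+\dots+\alpha_m$ and $\uT^\alpha:=T_1^{\alpha_1}\cdots T_m^{\alpha_m}$. If $F$ is a polynomial with $F(0)=1$, then $F^{u/q}$ is the power series given by the binomial expansion. The group of $q$th roots of unity is $\mu_q$.

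\section{Heights, Siegel's lemma, Roth's lemma}
\label{sheights}

In this section $K$ is a number field containing the coefficients of $f$, and $L$ is any finite extension of $K$.

\subsection{Growth along an orbit}

There is an effective $C_f\ge1$ such that $|\height(f(x))-d\height(x)|\le C_f$ for all $x\in\bar\Q$. By induction,
\begin{equation}
\label{ehiter}
|\height(f^n(x))-d^n\height(x)|\le d^nC_f .
\end{equation}
In particular, if $\height(x)\ge2C_f$, then $f^n(x)\neq0$ for all $n\ge 0$, and
\begin{equation}
\label{ehtwo}
\tfrac12d^n\height(x)\le\height(f^n(x))\le2d^n\height(x).
\end{equation}

\begin{lemma}
\label{lescape}
There is a system of constants $(b_v)$, depending on $f$, with the following properties. Let $w\in M_L$, $x\in L$ and $|x|_w>\varrho\ge b_w$. Then
\begin{equation}
\label{eescape}
|f^n(x)|_w/\varrho\ge\bigl(|x|_w/\varrho\bigr)^{d^n}\qquad(n\ge0).
\end{equation}
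If $f$ is monic and $w$ is finite, then also
\begin{equation}
\label{enearone}
\bigl|f^n(x)/x^{d^n}-1\bigr|_w\le b_w/|x|_w\qquad(n\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Choose $b_v\ge\max\{1,|f|_v\}$ such that $|f(z)|_v\ge|z|_v^d/b_v$ for all $z\in\bar K_v$ with $|z|_v>b_v$. We can take $b_v=1$ if $v$ is finite, the coefficients are $v$-integral and the leading one is a $v$-unit. For $|z|_w>\varrho$ we get $|f(z)|_w/\varrho\ge|z|_w^d/\varrho^2\ge(|z|_w/\varrho)^d$, and \eqref{eescape} follows by induction.

If $f$ is monic and $w$ is finite, then $|f(z)/z^d-1|_w\le b_w/|x|_w$ whenever $|z|_w\ge|x|_w$. The disc with centre $1$ and radius $b_w/|x|_w<1$ is a multiplicative group. It contains $f^n(x)/x^{d^n}$, which is a product of powers of the numbers $f(z)/z^d$ with $z=f^i(x)$.
\end{proof}

\subsection{Binomial series}

Fix an integer $q\ge2$. Put $\eps_v:=2$ for infinite $v$ and $\eps_v:=|q|_v^{-2}$ for finite $v$. We need the following explicit case of Eisenstein's theorem.

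\begin{lemma}
\label{leis}
Let $F\in L[T]$ with $F(0)=1$, and let $0\le u<q$. For every $w\in M_L$, the coefficient of $T^i$ in $F^{u/q}$ has absolute value at most $(\eps_w|F|_w)^i$.
\end{lemma}

\begin{proof}
The coefficient is a sum over the ways of writing $i=i_1+\dots+i_j$ with positive parts. There are at most $2^i$ of these. Each term is $\binom{u/q}{j}$ times a product of $j\le i$ coefficients of $F$. The rational number $\binom{u/q}{j}$ lies in $[-1,1]$, and its denominator divides $q^{2j}$.
\end{proof}

\subsection{The lemmas of Siegel and Roth}

The next statement follows from the Bombieri--Vaaler form of Siegel's lemma \cite[Theorem~2.9.4 and Corollary~2.9.9]{BG}.

\begin{lemma}[Siegel]
\label{lsiegel}
Consider at most $R/2$ homogeneous linear equations in $R$ unknowns over $K$. Assume that at each place $v$ their coefficients are bounded by $B_v$, where $(B_v)$ is a system of constants. Then there is a non-zero solution in $K^R$ of projective height at most $\sum_v\omega_v\log B_v+\log R+O(1)$. The implied constant depends effectively on $K$.
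\end{lemma}

The \textit{index} of a non-zero polynomial $\Psi$ at $\ut$ with respect to $(d_1,\ldots,d_m)$ is the least value of $\beta_1/d_1+\dots+\beta_m/d_m$ over the monomials $\uZ^\beta$ occurring in $\Psi(\ut+\uZ)$. The following is \cite[Lemma~6.3.7]{BG}.

\begin{lemma}[Roth]
\label{lroth}
Let $d_1,\ldots,d_m$ be positive integers, and let $\Psi\in\bar\Q[T_1,\ldots,T_m]$ be non-zero, of degree at most $d_j$ in $T_j$. Let $\ut\in\bar\Q^m$ and $0<\sigma\le1/2$. Assume that
$$
d_{j+1}\le\sigma d_j\quad(1\le j<m),\qquad
\sigma d_j\height(t_j)\ge\height(\Psi)+4md_1\quad(1\le j\le m).
$$
Then the index of $\Psi$ at $\ut$ is at most $2m\sigma^{1/2^{m-1}}$.
\end{lemma}

\section{Products of radicals at separated heights}
\label{srad}

Fix a number field $K$, an integer $q\ge2$ and polynomials $F_1,\ldots,F_m\in K[T]$ with $F_j(0)=1$. For $\uu\in\{0,\ldots,q-1\}^m$ put
$$
F^\uu:=\prod_{j=1}^mF_j(T_j)^{u_j},\qquad G^\uu:=\prod_{j=1}^mF_j(T_j)^{u_j/q}\in K[[\uT]].
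$$
Call a set $\UU\subset\{0,\ldots,q-1\}^m$ \textit{free} if the polynomials $F^\uu$ with $\uu\in\UU$ are pairwise distinct modulo $q$th powers in $\bar\Q(\uT)^\times$. The corresponding series $G^\uu$ then belong to distinct characters of the Galois group of a Kummer extension. Hence they are linearly independent over $\bar\Q(\uT)$.

Define two systems of constants by
\begin{equation}
\label{erho}
A_v:=\eps_v\max_j|F_j|_v,\qquad
\rho_v:=\begin{cases}4A_v&\text{if $v$ is infinite},\\ A_v&\text{if $v$ is finite}.\end{cases}
\end{equation}
By Lemma~\ref{leis}, the coefficient of $\uT^\alpha$ in $G^\uu$ is bounded at $v$ by $A_v^{|\alpha|}$. In particular, $G^\uu$ converges at $\ut$ if $\rho_v|t_j|_v<1$ for all $j$.

\begin{theorem}
\label{thrad}
Let $0<\theta\le1$, and let $\UU$ be a free set with $\#\UU\ge(12/\theta)^m$. There is an effectively computable $\Lambda\ge1$, depending only on $K$, $q$, $F_1,\ldots,F_m$ and $\theta$, with the following property. For no finite extension $L$ of $K$, point $\ut\in(L^\times)^m$ and finite set $W\subset M_L$ do the three conditions below hold together.
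\begin{enumerate}
\item[(a)] We have $\height(t_1)\ge\Lambda$ and $\height(t_{j+1})\ge\Lambda\height(t_j)$ for $1\le j<m$.
\item[(b)] There are numbers $\lambda_w>0$ with $\sum_{w\in W}\omega_w\lambda_w\ge\theta$ and
$$
\rho_w|t_j|_w\le\exp\bigl(-\lambda_w\height(t_j)\bigr)\qquad(w\in W,\ 1\le j\le m).
$$
\item[(c)] For every $\uu\in\UU$ there is $y_\uu\in L$ such that $G^\uu(\ut)=y_\uu$ in $L_w$ for all $w\in W$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. Assume (a), (b) and (c); we shall bound $\Lambda$. Put $H_j:=\height(t_j)$, and give a multi-index $\alpha$ the weight
$$
\langle\alpha\rangle:=\alpha_1H_1+\dots+\alpha_mH_m .
$$
Let $D$ be a real parameter, and set
$$
D_j:=\lfloor D/H_j\rfloor,\qquad M:=2mD/\theta .
$$
Implied constants depend effectively on $K$, $q$, the $F_j$ and $\theta$, and on nothing else. We take $D$ sufficiently large in terms of all the data, including $L$, $\ut$ and the~$y_\uu$. Thus $\log D$, and any quantity independent of $D$, is $O(D/\Lambda)$. Note also that $D_j\le D/\Lambda$ and $|\alpha|\le\langle\alpha\rangle/\Lambda$.

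\subsection{The auxiliary function}

We look for polynomials $P_\uu\in K[\uT]$, of degree at most $D_j$ in $T_j$ and not all zero, such that the series
$$
\Phi:=\sum_{\uu\in\UU}P_\uu G^\uu=\sum_\alpha\varphi_\alpha\uT^\alpha
$$
satisfies $\varphi_\alpha=0$ whenever $\langle\alpha\rangle<M$. The number of unknown coefficients is
$$
R=\#\UU\cdot\prod_j(D_j+1)\ge\frac{(12D/\theta)^m}{H_1\cdots H_m}.
$$
Comparing with the volume of a simplex, we see that the number of equations is at most
$$
\frac{(M+H_1+\dots+H_m)^m}{m!\,H_1\cdots H_m}\le\frac{(6D/\theta)^m}{H_1\cdots H_m}\le\frac R2 ,
$$
because $m^m/m!<3^m$ and $D$ is large. The coefficients of the equations are bounded at $v$ by $A_v^{M/\Lambda}$. Lemma~\ref{lsiegel} gives a family $P=(P_\uu)$ with
\begin{equation}
\label{ehp}
\height(P)=O(D/\Lambda).
\end{equation}

\subsection{Taylor coefficients at $\ut$}

For $w\in W$, condition (b) gives $|F_j(t_j)-1|_w<1$. Hence $F_j(t_j)\ne0$, and we may define
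$$
E_j(Z):=F_j(t_j+Z)/F_j(t_j)\in L[Z].
$$
We have $E_j(0)=1$ and $\height(E_j)=O(H_j)$. Consider the series
\begin{equation}
\label{etaylor}
\sum_{\uu\in\UU}y_\uu P_\uu(\ut+\uZ)\prod_{j=1}^mE_j(Z_j)^{u_j/q}=\sum_\beta z_\beta\uZ^\beta\in L[[\uZ]].
\end{equation}
By (c), at \textit{every} $w\in W$ this is the Taylor expansion of $\Phi$ at $\ut$. Let $0<\delta\le1$, to be chosen below, and let $\langle\beta\rangle\le\delta D$. We estimate $z_\beta$ in two ways.

Let first $w\in M_L$ be arbitrary. The coefficients of $P_\uu(\ut+\uZ)$ are bounded by $|P|_w\prod_j\max\{1,|t_j|_w\}^{D_j}$, with an extra factor $\prod_j2^{D_j+1}$ if $w$ is infinite. By \eqref{etaylor}, the number $z_\beta$ is a sum of at most $R$ terms, each involving one such coefficient. Applying Lemma~\ref{leis} to the $E_j$, we obtain
\begin{equation}
\label{efar}
\begin{split}
\log|z_\beta|_w\le{}&\log|P|_w+\max_\uu\log^+|y_\uu|_w+\sum_jD_j\log^+|t_j|_w\\
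&+\sum_j\beta_j\log(\eps_w|E_j|_w)+O(D/\Lambda).
\end{split}
\end{equation}
The last term is present only if $w$ is infinite.

Now let $w\in W$. Then
$$
z_\beta=\sum_{\langle\alpha\rangle\ge M}\varphi_\alpha\binom\alpha\beta\ut^{\alpha-\beta},
$$
where only those $\alpha$ with all $\alpha_j\ge\beta_j$ contribute. For these, (b) gives
$$
\rho_w^{|\alpha|}\,|\ut^{\alpha-\beta}|_w\le\rho_w^{|\beta|}\exp\bigl(-\lambda_w(M-\delta D)\bigr).
$$
If $w$ is finite, then $\bigl|\varphi_\alpha\binom\alpha\beta\bigr|_w\le|P|_w\rho_w^{|\alpha|}$. If $w$ is infinite, then
$$
\Bigl|\varphi_\alpha\binom\alpha\beta\Bigr|_w\le R|P|_w(2A_w)^{|\alpha|}=2^{-|\alpha|}R|P|_w\rho_w^{|\alpha|},
$$
and $\sum_\alpha2^{-|\alpha|}=2^m$. In both cases
\begin{equation}
\label{enear}
\log|z_\beta|_w\le\log|P|_w+|\beta|\log\rho_w-\lambda_w(M-\delta D)+O(D/\Lambda),
\end{equation}
again with the last term only at the infinite places.

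\subsection{Using the product formula}

Suppose that $z_\beta\ne0$. Add \eqref{efar} for $w\notin W$ and \eqref{enear} for $w\in W$, with the weights~$\omega_w$. On the right of \eqref{efar} every term but the first is non-negative, so we may extend the summation of these terms to all of $M_L$. We have $\sum_jD_jH_j\le mD$ and $\sum_j\beta_jH_j\le\delta D$. Using \eqref{ehp} and (b), we find
$$
0\le mD-\theta(M-\delta D)+O(\delta D+D/\Lambda)=-mD+O(\delta D+D/\Lambda).
$$
Fix $\delta$, in terms of the implied constant, so small that this is false for $\Lambda\ge1/\delta$. We may assume that $\Lambda\ge1/\delta$, and then
\begin{equation}
\label{evanish}
z_\beta=0\qquad\text{whenever }\langle\beta\rangle\le\delta D.
\end{equation}

\subsection{Using Roth's lemma}

Define
$$
\Psi:=\prod_{(\xi_1,\ldots,\xi_m)\in\mu_q^m}\ \sum_{\uu\in\UU}\xi_1^{u_1}\cdots\xi_m^{u_m}P_\uu G^\uu .
$$
No factor vanishes, because $\UU$ is free. Hence $\Psi\ne0$.

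Regard the product as a polynomial in the symbols $P_\uu$ and $F_j^{1/q}$. It has coefficients in $\Z$, and is unchanged when one $F_j^{1/q}$ is multiplied by an element of~$\mu_q$. It is therefore a polynomial in the $P_\uu$ and the $F_j$, homogeneous of degree $q^m$ in the former and of degree less than $q^m$ in each of the latter. Consequently $\Psi\in K[\uT]$, its degree in $T_j$ is at most $d_j:=2q^mD_j$, and
$$
\height(\Psi)\le q^m\height(P)+O(\log D)=O(D/\Lambda).
$$

Pick any $w\in W$. Over $L_w(\mu_q)$ all the factors of $\Psi$ converge near $\ut$, and one of them is $\Phi$. By \eqref{evanish}, every monomial $\uZ^\beta$ of $\Psi(\ut+\uZ)$ has $\langle\beta\rangle>\delta D$. Since $d_jH_j\le2q^mD$, the index of $\Psi$ at $\ut$ exceeds $\delta/(2q^m)$.

On the other hand,
$$
\frac{d_{j+1}}{d_j}\le\frac2\Lambda,\qquad d_jH_j\ge q^mD,\qquad\height(\Psi)+4md_1=O(D/\Lambda).
$$
Thus the hypotheses of Lemma~\ref{lroth} hold with $\sigma=C_1/\Lambda$ for a suitable $C_1=O(1)$, provided that $\Lambda\ge2C_1$. We obtain
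$$
\frac\delta{2q^m}\le2m\Bigl(\frac{C_1}\Lambda\Bigr)^{1/2^{m-1}} .
$$
This bounds $\Lambda$ effectively, and Theorem~\ref{thrad} follows. \qed

\section{Iterates modulo perfect powers}
\label{siter}

From now on $p$ is a fixed prime divisor of $d$, and $f\in K[X]$.

\subsection{Zeros of the iterates}

\begin{lemma}
\label{lchain}
There are pairwise distinct $z_0,z_1,z_2,\ldots\in\bar\Q$ with $z_0=0$ and $f(z_{i+1})=z_i$ for all $i$.
\end{lemma}

\begin{proof}
Any chain of preimages of a non-periodic point consists of distinct non-periodic points. This settles the case when $0$ is not periodic.

Let $0$ belong to a cycle $\mathcal C$. Suppose that $f^{-1}(\mathcal C)=\mathcal C$. Then $f$ is totally ramified at every point of $\mathcal C$. As $\deg f'=d-1$, this forces $\mathcal C=\{0\}$ and $f=\kappa X^d$, which is excluded. Hence there is $z\notin\mathcal C$ with $f(z)\in\mathcal C$, and such a $z$ is not periodic. Follow $\mathcal C$ backwards from $0$ until $f(z)$ is first reached, and continue with $z$ and any chain of its preimages.
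\end{proof}

\begin{lemma}
\label{lorder}
Let $B\ge0$ and $r\ge1$, and let $e_0,\ldots,e_B$ be integers, not all divisible by~$p$. Then the rational function $\prod_{c=0}^Bf^{r+c}(X)^{e_c}$ has a zero or a pole in $\bar\Q^\times$ whose order is divisible by no power of $p$ exceeding $2^{(d-1)(B+2)}$.
\end{lemma}

\begin{proof}
Let $z_i$ be as in Lemma~\ref{lchain}, and let $\tau_i$ be the ramification index of $f$ at~$z_i$. The $z_i$ are distinct, so $\sum_i(\tau_i-1)\le d-1$. Since $\tau\le2^{\tau-1}$, we get $\prod_i\tau_i\le2^{d-1}$.

Consider the matrix $(\ord_{z_i}f^c)_{0\le i,c\le B}$. It is triangular, because $f^c(z_i)=z_{i-c}\ne0$ for $c<i$. Its $i$th diagonal entry is $\tau_1\cdots\tau_i$. Hence its determinant $\Delta$ satisfies $1\le\Delta\le2^{(d-1)(B+1)}$.

Put $o_i:=\sum_ce_c\ord_{z_i}f^c$. A power of $p$ dividing all the $o_i$ divides all the $\Delta e_c$, and so divides $\Delta$. Therefore some $o_i$ is non-zero and divisible by no power of $p$ exceeding $\Delta$. The order of our function at $z_{r+i}\ne0$ is $\tau_{i+1}\cdots\tau_{i+r}\,o_i$, and the lemma follows.
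\end{proof}

\subsection{Blocks}
\label{ssblocks}

Let $\kappa_i$ be the leading coefficient of $f^i$, and put
$$
f_i^\ast(T):=\kappa_i^{-1}T^{d^i}f^i(1/T)\in K[T].
$$
Then $f_i^\ast(0)=1$.

Let $B\ge0$, $r\ge1$ and $q:=p^r$. Consider positions $r\le n_1<\dots<n_k$, and a partition of $\{1,\ldots,k\}$ into consecutive intervals $I_1,\ldots,I_s$, called \textit{blocks}. We assume that positions in the same block differ by at most $B$. Writing $\nu_\ell+r$ for the smallest position in the $\ell$th block, we have
$$
n_j=\nu_\ell+r+c_j,\qquad0\le c_j\le B\qquad(j\in I_\ell).
$$
Let $e_1,\ldots,e_k$ be integers with $\gcd(e_1,\ldots,e_k)=1$. Write $e_j=qe_j'+\bar e_j$ with $0\le\bar e_j<q$, and define
\begin{equation}
\label{eF}
F_\ell:=\prod_{j\in I_\ell}(f_{r+c_j}^\ast)^{\bar e_j},\qquad
F:=\prod_{\ell=1}^sF_\ell(T_\ell),\qquad G:=\prod_{\ell=1}^sF_\ell(T_\ell)^{1/q}.
\end{equation}
For given $k$, $B$ and $r$, only finitely many tuples $(F_1,\ldots,F_s)$ arise in this way, whatever the positions and the exponents are.

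\begin{proposition}
\label{prblocks}
Keep the notation above.
\begin{enumerate}
\item The order $Q$ of $F$ modulo $q$th powers in $\bar\Q(\uT)^\times$ satisfies
\begin{equation}
\label{eQ}
2^{-(d-1)(B+2)}q\le Q\le q.
\end{equation}
\item Let $L$ be a finite extension of $K$, let $x\in L$ satisfy $\height(x)\ge2C_f$, and put $t_\ell:=1/f^{\nu_\ell}(x)$. Then
\begin{equation}
\label{eidentity}
\prod_{j=1}^kf^{n_j}(x)^{e_j}=\Bigl(\prod_{j=1}^k\kappa_{r+c_j}^{e_j}\Bigr)F(\ut)\,y^{-q},
\end{equation}
where
\begin{equation}
\label{ey}
y:=\prod_{\ell=1}^s\prod_{j\in I_\ell}t_\ell^{\,e_jd^{r+c_j}/q}\,f^\ast_{r+c_j}(t_\ell)^{-e_j'}\in L^\times .
\end{equation}
Moreover,
\begin{equation}
\label{esep}
\height(t_1)\ge\tfrac12\height(x),\qquad\height(t_{\ell+1})\ge\tfrac14d^{\nu_{\ell+1}-\nu_\ell}\height(t_\ell).
\end{equation}
\item If in addition $w\in M_L$ and $|x|_w>\varrho\ge b_w$, then
\begin{equation}
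\label{esmall}
\varrho|t_\ell|_w\le\exp\bigl(-\lambda\height(t_\ell)\bigr)\quad(1\le\ell\le s),\qquad\lambda:=\frac{\log(|x|_w/\varrho)}{2\height(x)} .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Some block $I_\ell$ contains an index $j$ with $p\nmid\bar e_j$. By Lemma~\ref{lorder}, the polynomial $F_\ell$ has a root whose multiplicity is divisible by no power of $p$ exceeding $2^{(d-1)(B+2)}$. The product of this multiplicity and $Q$ is divisible by $q$. This proves~\eqref{eQ}.

The exponents in \eqref{ey} are integers, because $q\mid d^r$. Identity \eqref{eidentity} follows from
$$
f^{n_j}(x)=\kappa_{r+c_j}\,t_\ell^{-d^{r+c_j}}f^\ast_{r+c_j}(t_\ell)\qquad(j\in I_\ell).
$$
The inequalities \eqref{esep} follow from \eqref{ehtwo}. Finally, \eqref{eescape} gives $\varrho|t_\ell|_w\le\exp(-2\lambda d^{\nu_\ell}\height(x))$, and \eqref{ehtwo} turns this into \eqref{esmall}.
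\end{proof}

\section{Proof of Theorems~\ref{threal} and~\ref{thden}}
\label{suniform}

Both theorems follow from one statement.

\begin{theorem}
\label{thflat}
Let $f\in K[X]$ be monic, $k\ge1$ and $0<\theta\le1$. There is an effectively computable integer $N_0=N_0(K,f,k,\theta)$ with the following property. Let $L$ be a finite extension of $K$, and let $x\in L$ satisfy
$$
\height(x)\ge N_0,\qquad\height_L^\flat(x)\ge\theta\height(x).
$$
Then $f^{n_1}(x),\ldots,f^{n_k}(x)$ are multiplicatively independent whenever $N_0\le n_1<\dots<n_k$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thflat}}

We take $N_0\ge2C_f$, so that the terms are non-zero. Suppose that they are dependent. Dividing the exponents by their greatest common divisor, we get
\begin{equation}
\label{erel}
\prod_{j=1}^kf^{n_j}(x)^{e_j}=\zeta,\qquad\gcd(e_1,\ldots,e_k)=1,
\end{equation}
where $\zeta\in L$ is a root of unity. We are going to contradict Theorem~\ref{thrad}.

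\subsubsection{Parameters}

For every integer $B\ge0$, let $r(B)$ be the least $r\ge1$ with
$$
2^{-(d-1)(B+2)}p^r\ge2(36/\theta)^k .
$$
Consider the finitely many tuples $(F_1,\ldots,F_s)$ which arise in \eqref{eF} from $k$, $B$ and $r(B)$. For each of them the set
\begin{equation}
\label{eU}
\UU:=\{(2i,\ldots,2i):0\le2i<Q\}
\end{equation}
is free, and $\#\UU\ge Q/2\ge(36/\theta)^s$ by \eqref{eQ}. Thus Theorem~\ref{thrad} applies with $m=s$ and with $\theta/3$ in place of $\theta$. Let $\Lambda(B)$ be the largest of the resulting constants.

Let $\rho_v(B)$ be the largest of $b_v$ and the numbers $\rho_v$ attached to these tuples by~\eqref{erho}. Put
$$
\varrho_v(B):=\rho_v(B)\max\{1,|p|_v^{-1}\}.
$$
This is a system of constants.

\subsubsection{Choosing the blocks}

Define integers $0=g_0<g_1<\dots<g_k$ successively so that $d^{g_{i+1}}\ge4\Lambda(kg_i)$. Among the $k$ intervals $(g_i,g_{i+1}]$ there is one which contains none of the $k-1$ differences $n_{j+1}-n_j$. Fix it, and start a new block at every difference exceeding~$g_i$. We are in the situation of Subsection~\ref{ssblocks} with $B:=kg_i$ and $r:=r(B)$, and
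$$
\nu_{\ell+1}-\nu_\ell>g_{i+1}.
$$
Write $\Lambda:=\Lambda(B)$ and $\varrho_v:=\varrho_v(B)$. There are only $k$ possible values of $B$, all determined by $K$, $f$, $k$ and $\theta$. We may therefore take $N_0$ large in terms of $r$, $\Lambda$ and~$(\varrho_v)$.

Define $\ut$ and $y$ as in Proposition~\ref{prblocks}. Condition (a) of Theorem~\ref{thrad} follows from \eqref{esep}.

\subsubsection{Choosing the places}

Let $W$ be the set of finite or real places $w$ of $L$ with $|x|_w>\varrho_w$, and put
$$
\lambda_w:=\frac{\log(|x|_w/\varrho_w)}{2\height(x)}\qquad(w\in W).
$$
For large $N_0$ we have
\begin{equation}
\label{emass}
\sum_{w\in W}\omega_w\lambda_w\ge\frac{\height_L^\flat(x)-\sum_{v\in M_K}\omega_v\log\varrho_v}{2\height(x)}\ge\frac\theta3 .
\end{equation}
Together with \eqref{esmall}, this is condition (b).

\subsubsection{Identifying the branch}

Let $w\in W$ be finite, and put
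$$
\VV_w:=\bigl\{z\in L_w:|z-1|_w\le|p|_w\varrho_w/|x|_w\bigr\}.
$$
The radius is less than $|p|_w\le1$, so $\VV_w$ is a multiplicative group. We claim that
\begin{equation}
\label{einV}
\zeta,\ y,\ G(\ut)\in\VV_w .
\end{equation}
Since $|p|_w\varrho_w\ge b_w$, inequality \eqref{enearone} shows that $f^n(x)/x^{d^n}\in\VV_w$ for all~$n$. Put $E:=\sum_je_jd^{n_j}$. By \eqref{erel} we have $\zeta x^{-E}\in\VV_w$. As $|x|_w>1$, this forces $E=0$, and so $\zeta\in\VV_w$.

Next, the numbers $t_\ell x^{d^{\nu_\ell}}$ and $f_n^\ast(t_\ell)=f^{n+\nu_\ell}(x)/f^{\nu_\ell}(x)^{d^n}$ lie in $\VV_w$. By \eqref{ey}, so does $yx^{E/q}=y$.

Finally, Lemma~\ref{leis} gives
$$
\bigl|F_\ell^{1/q}(t_\ell)-1\bigr|_w\le\rho_w|t_\ell|_w\le|p|_w\varrho_w/|x|_w .
$$
Hence $G(\ut)\in\VV_w$, and \eqref{einV} is proved.

Let us deduce that $\zeta^2=1$. This is clear if $L$ has a real place. Otherwise all places of $W$ are finite. If $\zeta\ne1$, then \eqref{einV} and \eqref{emass} give
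$$
\log2\ge\height(\zeta-1)\ge\sum_{w\in W}\omega_w\log\frac{|x|_w}{\varrho_w}\ge\frac{2\theta}3\height(x),
$$
which is false for large $N_0$.

Since $f$ is monic, \eqref{eidentity} and \eqref{erel} now give $F(\ut)^2=y^{2q}$. Hence, for each $w\in W$, the element $\xi_w:=G(\ut)^2/y^2$ of $L_w$ is a $q$th root of unity. If $w$ is real, then $\xi_w>0$, so $\xi_w=1$. If $w$ is finite, then $|\xi_w-1|_w<|p|_w$ by \eqref{einV}. Again $\xi_w=1$, because $\xi-1$ divides $p$ for every root of unity $\xi\ne1$ of $p$-power order.

Thus $G(\ut)^{2i}=y^{2i}$ at every place of $W$. This is condition (c) for the set~\eqref{eU}. All three conditions hold, contrary to Theorem~\ref{thrad}. \qed

\begin{remark}
\label{recomplex}
At a non-real infinite place, $\xi_w$ can be any $q$th root of unity. The places with a given value of $\xi_w$ may then carry a proportion of the height as small as about $1/q$, whereas Theorem~\ref{thrad} needs a proportion of at least $12q^{-1/s}$. This is why the argument does not prove Conjecture~\ref{cobh} for monic polynomials.
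\end{remark}

\subsection{Totally real numbers}

\begin{proof}[Proof of Theorem~\ref{threal}]
Let $K$ be generated by the coefficients of $f$. Take $N_0$ from Theorem~\ref{thflat} with $\theta=1$, and put $N:=d^{N_0}(N_0+C_f)$. The number $x:=f^{n_1-N_0}(a)$ satisfies $\height(x)\ge N_0$ by \eqref{ehiter}. The field $L:=K(a)$ is totally real, so $\height_L^\flat(x)=\height(x)$. The numbers \eqref{eterms} occupy the positions $n_j-n_1+N_0\ge N_0$ in the orbit of $x$, and Theorem~\ref{thflat} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coreal}]
Let $\hat h_f(a):=\lim d^{-n}\height(f^n(a))$ be the canonical height. Pottmeyer~\cite{Po} proved the following: if the Julia set of $f$ is not contained in $\R$, then there is $c>0$ such that $\hat h_f(a)\ge c$ for every totally real $a$ which is not preperiodic. For such $a$ we get $\height(f^n(a))\ge d^nc-C_f$. Hence the hypotheses of Theorem~\ref{threal} hold as soon as $n_1$ is large in terms of $f$ and $k$.
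\end{proof}

\subsection{Denominators}

\begin{proof}[Proof of Theorem~\ref{thden}]
Let $K$ be generated by the coefficients of $f$, and take $N_0$ from Theorem~\ref{thflat}. Suppose that $\hfin(a)>\theta\height(a)+C$. Choose $x\in\bar\Q$ with $f^{N_0}(x)=a$, and put $L:=K(x)$. With implied constants depending effectively on $f$ and $N_0$, we have
$$
\height(a)=d^{N_0}\height(x)+O(1),\qquad\hfin(a)\le d^{N_0}\hfin(x)+O(1).
$$
Therefore
$$
\height(x)\ge\height^\flat_L(x)\ge\hfin(x)\ge\theta\height(x)+d^{-N_0}\bigl(C-O(1)\bigr).
$$
If $C$ is large, then $x$ satisfies the hypotheses of Theorem~\ref{thflat}. The numbers $f^{n_j}(a)=f^{n_j+N_0}(x)$ are then multiplicatively independent, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thfield}}
\label{sfield}

Enlarging $S$ only strengthens the statement. We may thus assume that $f\in\OO_S[X]$ and that its leading coefficient is an $S$-unit.

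If $a\in K$ is not preperiodic, then $a,f(a),\ldots,f^n(a)$ are distinct elements of $K$. By \eqref{ehiter}, their heights are at most $\height(f^n(a))+C_f$. Northcott's theorem now shows that $\height(f^n(a))\to\infty$ as $n\to\infty$, uniformly in $a$.

Suppose that the theorem is false. Then there is a sequence of relations
$$
\prod_{j=1}^kf^{n_j}(a)^{e_j}\in\OO_S^\times,
$$
with $a\in\OO_S$ not preperiodic and $n_1\to\infty$. An element of $K$ is an $S$-unit if some positive power of it is one, so we may assume that $\gcd(e_1,\ldots,e_k)=1$. We pass freely to subsequences.

\subsection{Normalizing the sequence}

We may assume that each difference $n_{j+1}-n_j$ is constant or tends to infinity. Start a new block at every difference of the second kind. This gives fixed blocks $I_1,\ldots,I_s$, and a fixed $B$ as in Subsection~\ref{ssblocks}. Put $\theta:=1/(3\#S)$, and fix $r\ge1$ with
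$$
2^{-(d-1)(B+2)}p^r\ge(12/\theta)^{2s}.
$$
Replace $a$ by $x:=f^{n_1-r}(a)\in\OO_S$, and shift the positions accordingly. Then $\height(x)\to\infty$ and $\nu_{\ell+1}-\nu_\ell\to\infty$.

We may assume that the polynomials $F_1,\ldots,F_s$ of \eqref{eF} are the same throughout the sequence. By \eqref{eidentity}, the number $F(\ut)$ is an $S$-unit times a $q$th power. The group $\OO_S^\times$ is finitely generated, so after changing $y$ we may assume that
$$
F(\ut)=\gamma y^q,\qquad y\in K^\times,
$$
with a fixed $\gamma\in K^\times$.

Since $x\in\OO_S$, there is $v\in S$ with $\omega_v\log|x|_v\ge\height(x)/\#S$, and we may assume that $v$ is fixed. Apply \eqref{esmall} with $\varrho:=\max\{b_v,\rho_v\}$. Far enough along the sequence the number $\lambda$ defined there is at least $\theta/\omega_v$, and so
\begin{equation}
\label{esmallv}
\rho_v|t_\ell|_v\le\exp\bigl(-(\theta/\omega_v)\height(t_\ell)\bigr)\qquad(1\le\ell\le s).
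\end{equation}
In particular, $G(\ut)\in K_v$ is defined, and $\eta:=G(\ut)/y$ is a $q$th root of $\gamma$. We may assume that $\eta$ is fixed as well.

\subsection{Comparing two relations}

The root $\eta$ need not lie in $K$. We remove it by using two members of the sequence at once. Consider the $2s$ polynomials $F_1,\ldots,F_s,F_1,\ldots,F_s$. For $0\le i<Q$ define $i'\in\{0,\ldots,q-1\}$ by $i+i'\equiv0\pmod q$, and put
$$
\UU:=\{(\underbrace{i,\ldots,i}_s,\underbrace{i',\ldots,i'}_s):0\le i<Q\}.
$$
Looking at the first $s$ variables, we see that $\UU$ is free. By \eqref{eQ}, it has at least $(12/\theta)^{2s}$ elements. Let $\Lambda$ be given by Theorem~\ref{thrad}.

By \eqref{esep}, every sufficiently late member of the sequence satisfies $\height(t_1)\ge\Lambda$ and $\height(t_{\ell+1})\ge\Lambda\height(t_\ell)$. Choose one such member $(\ut,y)$, and then another one $(\ut',y')$ with $\height(t_1')\ge\Lambda\height(t_s)$. The point $(\ut,\ut')\in(K^\times)^{2s}$ satisfies condition~(a). By \eqref{esmallv}, it satisfies condition (b) with $W=\{v\}$ and $\lambda_v=\theta/\omega_v$. Finally,
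$$
G(\ut)^iG(\ut')^{i'}=\eta^{i+i'}y^i(y')^{i'}=\gamma^{(i+i')/q}y^i(y')^{i'}\in K,
$$
which is condition (c). This contradicts Theorem~\ref{thrad}, and Theorem~\ref{thfield} follows. \qed

\begin{proof}[Proof of Corollary~\ref{cofield}]
Suppose that there are infinitely many such tuples. Along a subsequence each $n_j$ is constant or tends to infinity, and $n_k\to\infty$. Choose $S$ such that $a\in\OO_S$ and such that $\OO_S^\times$ contains $\Gamma$ and the terms with constant position. All the exponents in the relation are non-zero, because any $k-1$ terms are independent modulo $\Gamma$. Hence the terms whose positions tend to infinity are multiplicatively dependent modulo $\OO_S^\times$, contrary to Theorem~\ref{thfield}.
\end{proof}

\end{document}
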